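\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{nota}{Notation}
\newtheorem*{conv}{Conventions}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\vp}{\varphi}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\eu}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\NE}{NE}

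\title[Homology 3-cells in quadric fibrations]{A short proof of Nagaoka's
theorems on affine homology 3-cells in quadric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagaoka proved that an affine homology $3$-cell is isomorphic to $\A^3$ if it
is compactified in a quadric fibration with a fiber in the boundary. He also
joined every such compactification to $\P^3$ through elementary links. We give
a short proof of both results. We first put the equation of the fibration in
normal form over the affine line. The links then come from an induction on the
order of vanishing of one determinant at infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$.

The study of compactifications of $\A^n$ goes back to a problem of
F.~Hirzebruch \cite{Hir}. In dimension three, the smooth projective ones with
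$B_2=1$ were determined by M.~Furushima, N.~Nakayama, Th.~Peternell and
M.~Schneider (see \cite{Fur}). A smooth affine $n$-fold whose reduced integral
homology vanishes is called an \emph{affine homology $n$-cell}. T.~Kishimoto
\cite{Kis} studied the contractible ones lying in Fano $3$-folds with $B_2=2$.
M.~Nagaoka \cite{Nag} then posed the following problem, which we state in
dimension three.

\begin{prob}
Let $U$ be an open subset of the total space $X$ of a del Pezzo fibration.
\begin{enumerate}
\item Must $U$ be $\A^3$ once it is an affine homology $3$-cell?
\item When $U\cong\A^3$, is there an explicit birational map, biregular on
$U$, from $X$ to a compactification of Picard number one?
\end{enumerate}
\end{prob}

He solved it for quadric fibrations under the following hypothesis. For
constructions in other degrees, see \cite{DKN}.

\begin{defi}
Suppose that $X\setminus U=D_h\cup D_f$, where $D_f$ is a fiber of
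$f\colon X\to C$ and $D_h$ is a reduced divisor not containing $D_f$. Then
$(X,D_h,D_f)$ is a \emph{compactification of $U$ compatible with $f$}.
\end{defi}

Our purpose is to give a simpler proof of the three main theorems of
\cite{Nag}. The first one answers (1).

\begin{thm}[{\cite[Theorem 1.3]{Nag}}]\label{thm:0}
Let $D_f$ be a fiber of a quadric fibration $q\colon Q\to C$, and let $D_h$ be
a reduced effective divisor on $Q$. Then $U=Q\setminus(D_h\cup D_f)$ is an
affine homology $3$-cell if and only if $C\cong\P^1$ and $U\cong\A^3$.
\end{thm}

The other two answer (2). They refer to two model compactifications, which we
write in coordinates.

\begin{ex}\label{ex:A}
Let $g_3\colon P'\to\P^3_{[x:y:v:w]}$ be the blow-up of the line
$\{v=w=0\}$, with exceptional divisor $D_{h,2}$. The function $t=v/w$ defines
a $\P^2$-bundle $p'\colon P'\to\P^1$. Call its fiber at infinity $D_{f,2}$.
Substituting $v=tw$, we get
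\[
P'\setminus D_{f,2}=\A^1_t\times\P^2_{[x:y:w]},\qquad
D_{h,2}\setminus D_{f,2}=\{w=0\}.
\]
The map $g_3$ identifies $P'\setminus(D_{h,2}\cup D_{f,2})$ with
$\{w\neq0\}\cong\A^3$. Any line, with any choice of fiber, has this form in
suitable coordinates.
\end{ex}

\begin{ex}\label{ex:B}
Let $h_2\colon Q'\to\Q^3=\{xy+z^2=vw\}\subset\P^4$ be the blow-up of the conic
$\{v=w=0\}$, with exceptional divisor $D'_h$. Every smooth conic in $\Q^3$ has
this form in suitable coordinates. The function $t=v/w$ defines a quadric
fibration $q'\colon Q'\to\P^1$. Its singular fibers lie over $0$ and $\infty$,
and are exchanged by $v\leftrightarrow w$. Call the one at infinity $D'_f$.
Then
\[
Q'\setminus D'_f=\{xy+z^2=tw^2\}\subset\A^1_t\times\P^3,\qquad
D'_h\setminus D'_f=\{w=0\}.
\]
Let $h_3=[x:y:z:w]\colon\Q^3\dra\P^3$ be the projection from the vertex of the
cone $h_2(D'_f)=\Q^3\cap\{w=0\}$. The maps $h_2$ and $h_3$ identify
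$Q'\setminus(D'_h\cup D'_f)$ with the open sets $\{w\neq0\}$ of $\Q^3$ and of
$\P^3$.
\end{ex}

\begin{defi}
Let $X\to C$ be a del Pezzo fibration and $\vp\colon\Gamma\to X$ the blow-up
of a smooth irreducible curve $Z$. Suppose that $-K_\Gamma$ is ample over $C$,
and that the contraction $\psi\colon\Gamma\to Y$ of the second ray of
$\overline{\NE}(\Gamma/C)$ is birational. Then $\psi\circ\vp^{-1}$ is the
\emph{elementary link with center $Z$}. Its \emph{exceptional divisor} is the
image in $Y$ of the $\vp$-exceptional divisor.
\end{defi}

Points are also allowed as centers in \cite{Nag}, but we shall not need them.
In the next two statements, $(Q,D_h,D_f)$ is a compactification of $\A^3$
compatible with a quadric fibration $q\colon Q\to\P^1$, and $q(D_f)=\infty$.

\begin{thm}[{\cite[Theorem 1.7]{Nag}}]\label{thm:A}
Assume that $D_h$ is not normal.
\begin{enumerate}
\item $\Sing D_h$ is a section of $q$. It is the center of an elementary link
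$g_1\colon Q\dra P$ to a $\P^2$-bundle $p\colon P\to\P^1$. The exceptional
divisor $D_{h,1}$ of $g_1$ and the strict transform $D_{f,1}$ of $D_f$ make
$(P,D_{h,1},D_{f,1})$ a compactification of $\A^3$ compatible with $p$.
\item Some composition $g_2\colon P\dra P'$ of elementary links, centered at
lines in the fibers over $\infty$, takes $D_{h,1}$ to $D_{h,2}$.
\end{enumerate}
Each map in the following chain preserves the given $\A^3$:
\[
Q\overset{g_1}{\dra}P\overset{g_2}{\dra}P'\xrightarrow{\ g_3\ }\P^3.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{Nag}}]\label{thm:B}
Assume that $D_h$ is normal. Then some composition $h_1\colon Q\dra Q'$ of
elementary links, centered at rulings in the fibers over $\infty$, takes $D_h$
to $D'_h$. Each map in the following chain preserves the given $\A^3$:
\[
Q\overset{h_1}{\dra}Q'\xrightarrow{\ h_2\ }\Q^3\overset{h_3}{\dra}\P^3.
\]
\end{thm}

The proof of Theorem \ref{thm:0} in \cite{Nag} presents $U$ as an affine
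modification of $\A^3$. It uses a theorem of S.~Kaliman and M.~Zaidenberg
\cite{KZ} on the homology of such modifications, and a relative
Abhyankar--Moh theorem. Theorem \ref{thm:B} is then obtained by classifying
the singularities of $D_h$, removing them link by link, lowering the degree of
the resulting Hirzebruch surface, and consulting the Mori--Mukai
classification.

None of these steps is needed here. We show directly that $U$ is one of the
hypersurfaces
\[
\{z+b(t;x,y)=0\}\qquad\text{or}\qquad\{xy+z^2=t\}
\]
of $\A^4$, and both are graphs over $\A^3$. We also show that \emph{every}
isomorphism defined away from one fiber factors into links
(Proposition \ref{prop:factor}), so the boundary never has to be followed
through the individual links.

Several ingredients are borrowed. The links themselves are due to M.~Maruyama
\cite{Mar}, H.~D'Souza \cite{DS}, B.~Hassett and Y.~Tschinkel
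\cite[\S5]{HT} and, for rulings of a singular fiber, Nagaoka. Lemma
\ref{lem:det} is noted in \cite[\S2]{HT}. Lemma \ref{lem:pic} is standard
(compare \cite{Fuj}), and the idea of counting Euler numbers is taken from
\cite{Nag}. The reduction of a unimodular form over $\C[t]$ in
\S\ref{sec:main} is an easy case of Harder's theorem \cite[Chapter VII]{Lam}.
The induction in Proposition \ref{prop:factor} is modeled on M.~Kneser's
neighboring lattices \cite{Kne}. Linear maps between ambient spaces have also
been used to compare models of del Pezzo fibrations, for instance in
\cite{Gri}. We prove what we need from all of these.

The links and the factorization occupy \S\ref{sec:links}, and the topology
occupies \S\ref{sec:top}. In \S\ref{sec:main} we obtain the normal form, and
with it Theorem \ref{thm:0} and its refinement \cite[Theorem 4.2]{Nag}.
Theorems \ref{thm:A} and \ref{thm:B} are deduced in \S\ref{sec:A} and
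\S\ref{sec:B}.

\begin{nota}
Sections of a vector bundle $\mc E$ are linear forms on $\P(\mc E)$. For
$X\subset\P(\mc E)$, the tautological class is $H_X$, or simply $H$. The fiber
of $X$ over $c\in C$ is $X_c$. The symbol $\sim_C$ means linear equivalence
modulo divisors pulled back from $C$. The determinant of a quadratic form is
that of its Gram matrix.
\end{nota}

\begin{conv}
A \emph{del Pezzo fibration} is a $K$-negative extremal contraction, of
relative Picard number one, of a smooth projective $3$-fold onto a smooth
curve. It is a \emph{quadric fibration} if its general fiber has degree $8$.
Apart from textbook geometry and topology, we rely on two results.
\begin{itemize}
\item (Mori \cite[Theorems 3.2 and 3.5]{Mor}.) A quadric fibration
$q\colon Q\to C$ embeds over $C$ in a $\P^3$-bundle $\P(\mc E)$, with every
fiber a quadric of rank $4$ or $3$, and
\begin{equation}\label{eq:pic}
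\Pic Q=q^*\Pic C\oplus\Z H.
\end{equation}
\item (Tsen; see \cite{Lang}.) Every ternary quadratic form over $\C(t)$ has a
nontrivial zero.
\end{itemize}
Since the fibers are quadric surfaces, we have $-K_Q\sim_C2H$,
$q_*\mc O_Q(H)=\mc E$ and $h^i(\mc O_Q)=h^i(\mc O_C)$ for all $i$.
\end{conv}

\section{Elementary links}\label{sec:links}

In this section $\infty$ is any point of $C$. Its local ring is $\mc O$, with
uniformizer $u$ and valuation $\ord$. A \emph{fibration} means either a
$\P^2$-bundle $X=\P(\mc E)$ or a quadric fibration $X\subset\P(\mc E)$ over
$C$.

\subsection{Two criteria}

\begin{lem}\label{lem:det}
Let $\Phi$ be a quadratic form in $n\geq2$ variables over $\mc O$. Then
$\ord\det\Phi\leq1$ if and only if $\Phi$ has rank at least $n-1$ modulo $u$
and $\{\Phi=0\}\subset\P^{n-1}_{\mc O}$ is regular along its closed fiber.
\end{lem}

\begin{proof}
Diagonalize $\Phi=\sum c_ix_i^2$ with $\ord c_1\leq\dots\leq\ord c_n$. Either
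condition forces $c_1,\dots,c_{n-1}$ to be units. If $c_n$ is a unit too, both
conditions hold. Otherwise the closed fiber is singular only at
$[0:\dots:0:1]$. The local equation there is $c_n+\sum_{i<n}c_ix_i^2$, which
defines a regular point exactly when $\ord c_n=1$.
\end{proof}

\begin{lem}\label{lem:graph}
Let $g\colon X\dra Y$ be a birational map between fibrations
$X\subset\P(\mc E)$ and $Y\subset\P(\mc F)$, induced by an inclusion of
sheaves $\mc F\subset\mc E$. If the linear forms in $\mc F$ cut out a smooth
irreducible curve $Z$ on $X$ scheme-theoretically, then $g$ is the elementary
link with center $Z$.
\end{lem}

\begin{proof}
Let $\Gamma\subset X\times_CY$ be the closure of the graph, with projections
$\vp$ and $\psi$. Then $\vp$ is the blow-up of the base scheme $Z$, and its
exceptional divisor $E$ satisfies $\psi^*H_Y\sim\vp^*H_X-E$. We have
$-K_X\sim_CrH_X$ with $r=2$ or $3$. Hence
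\[
-K_\Gamma\sim_C(r-1)\vp^*H_X+\psi^*H_Y,
\]
which is ample over $C$. The morphism $\psi$ is birational onto a smooth
variety. It contracts some curve, because $\rho(\Gamma/C)=2$ and
$\rho(Y/C)=1$, and no curve is contracted by both projections. So $\psi$ is
the contraction of the second ray.
\end{proof}

\subsection{Links centered at lines}

Put $n=\rk\mc E\in\{3,4\}$, and let $\Delta$ be the $n\times n$ matrix
$\diag(u,\dots,u,1,1)$.

\begin{lem}\label{lem:line}
Let $Z=\{u=x_1=\dots=x_{n-2}=0\}$ be a line in $X_\infty$, where
$x_1,\dots,x_n$ is a basis of $\mc E$ near $\infty$. Then $Z$ is the center of
an elementary link $X\dra X_1$ to a fibration of the same kind. The link is an
isomorphism over $C\setminus\{\infty\}$, and is given by $x=\Delta y$ in
suitable homogeneous coordinates $y$ on $X_1$ near $\infty$.
\end{lem}

\begin{proof}
Let $\mc F\subset\mc E$ be the sheaf of linear forms vanishing on $Z$. It
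equals $\mc E$ away from $\infty$, and near $\infty$ it has the basis
\[
y=(x_1,\dots,x_{n-2},ux_{n-1},ux_n).
\]
These forms cut out $Z$, and $[x]=[\Delta y]$. Let $X_1$ be the closure of
$X\setminus X_\infty$ in $\P(\mc F)$. By Lemma \ref{lem:graph}, it is enough
to see that $X_1$ is a fibration of the same kind. This is clear for $n=3$.

For $n=4$, let $\Phi$ be the equation of $X$ over $\mc O$. Since $Z\subset X$,
the form $\Phi_1(y)=u^{-1}\Phi(\Delta y)$ has coefficients in $\mc O$.
Moreover $\det\Phi_1=\det\Phi$. By Lemma \ref{lem:det}, $X_1$ is smooth and
its fiber over $\infty$ is a quadric of rank at least $3$. As $X_1$ differs
from $X$ only in this irreducible fiber, $\rho(X_1/C)=1$.
\end{proof}

\subsection{Factorization}

\begin{prop}\label{prop:factor}
Let $X$ and $X'$ be fibrations of the same kind, and let $g\colon X\dra X'$ be
a map over $C$ which is an isomorphism over $C\setminus\{\infty\}$. Then, up
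to an isomorphism of the target, $g$ is a composition of elementary links
centered at lines in the fibers over $\infty$.
\end{prop}

\begin{proof}
Each generic fiber is embedded by the complete linear system of the ample
generator of its Picard group, so $g$ is linear on generic fibers. In
coordinates near $\infty$ it is therefore given by $x=Ax'$. After clearing
denominators, $A$ is a matrix over $\mc O$ with nonzero determinant. We use
induction on $m=\ord\det A$. If $m=0$, then $g$ is an isomorphism.

Let $m>0$, and let $\Lambda\subset\P^{n-1}$ be the projectivized image of $A$
modulo $u$ (possibly empty). We claim that $\Lambda$ lies in a line
$Z\subset X_\infty$. For $n=3$ this holds because $A$ is singular modulo $u$.
For $n=4$, the equations of $X$ and $X'$ satisfy
$\Phi(Ax')=\lambda\Phi'(x')$ for some $\lambda\in\C(C)^*$. Taking determinants
and using Lemma \ref{lem:det}, we find
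\[
4\ord\lambda=2m+\ord\det\Phi-\ord\det\Phi'\geq2m-1>0.
\]
Thus $\Phi(Ax')\equiv0\pmod u$, that is, $\Lambda\subset X_\infty$. The
quadric $X_\infty$ contains no plane and is covered by lines, so the claim
follows.

Choose $x$ so that $Z=\{u=x_1=\dots=x_{n-2}=0\}$. The first $n-2$ rows of $A$
are then divisible by $u$, so $A=\Delta A_1$ for a matrix $A_1$ over $\mc O$.
After the link of Lemma \ref{lem:line}, the remaining map $X_1\dra X'$ is
given by $y=A_1x'$, and $\ord\det A_1=m-(n-2)<m$.
\end{proof}

\section{Topological invariants}\label{sec:top}

From now on $q\colon Q\to C$ is a quadric fibration, $D_f=Q_\infty$, and $D_h$
is a reduced effective divisor not containing $D_f$. We put $D=D_h\cup D_f$
and $U=Q\setminus D$.

\begin{lem}\label{lem:pic}
If $U$ is an affine homology $3$-cell, then
\begin{equation}\label{eq:star}
C\cong\P^1,\qquad D_h\text{ is prime},\qquad D_h\sim_CH.
\end{equation}
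\end{lem}

\begin{proof}
Use integer coefficients. By duality $H^i(Q,U)\cong H_{6-i}(D)$, so the
sequence of the pair gives $H^1(Q)=0$ and $H_4(D)\cong H^2(Q)$. The first
equality yields $h^1(\mc O_C)=h^1(\mc O_Q)=0$. The second then says that the
components of $D$ form a basis of $\Pic Q$. By \eqref{eq:pic}, $\{D_f,H\}$ is
another basis. Hence $D_h$ is prime and $D_h\sim_C\pm H$. The sign is $+$
because $D_h$ is effective.
\end{proof}

\begin{lem}\label{lem:count}
If $C\cong\P^1$, then $q$ has exactly $2+2h^{1,2}(Q)$ singular fibers.
\end{lem}

\begin{proof}
We have $h^i(\mc O_Q)=0$ for $i>0$ and $\rho(Q)=2$, so
$\eu(Q)=6-2h^{1,2}(Q)$. Smooth and singular fibers have Euler numbers $4$ and
$3$, so $\eu(Q)=8-N$, where $N$ is the number of singular fibers.
\end{proof}

Assume \eqref{eq:star}. After twisting $\mc E$, the divisor $D_h$ is cut out
by a section $w$ of $\mc E$. This section vanishes nowhere, as $D_h$ contains
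no fiber. Call the complement $V$ of a point of $\P^1$ a \emph{chart}. Its
coordinate ring $R$ is a principal ideal domain, so $w$ extends to a basis
$x,y,z,w$ of $\mc E|_V$. Over $V$ we then have
\begin{equation}\label{eq:chart}
\begin{gathered}
Q=\{\Phi=0\}\subset V\times\P^3,\qquad D_h=\{w=a=0\},\\
\Phi=a(x,y,z)+w\,\ell(x,y,z,w),
\end{gathered}
\end{equation}
where $a$ is a quadratic form and $\ell$ is a linear form over $R$. The zeros
of $\det\Phi$ correspond to the singular fibers of $q$, and they are simple by
Lemma \ref{lem:det}. The zeros of $\det a$ correspond to the singular fibers
of $q|_{D_h}$. We write $\A^1$ for the chart $\P^1\setminus\{\infty\}$.

\begin{lem}\label{lem:cone}
Suppose that $U$ is an affine homology $3$-cell and that the general fiber of
$q|_{D_h}$ is smooth. Then, over $\A^1$, the map $q|_{D_h}$ has no singular
fiber and $q$ has exactly one.
\end{lem}

\begin{proof}
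The fiber $U_c$ over $c\in\A^1$ is an irreducible quadric in $\A^3$. Up to
affine equivalence there are five possibilities.
\[
\begin{array}{c|ccccc}
U_c & xy+z^2=1 & xy+z^2=0 & z=xy & z=x^2 & xy=1\\ \hline
\rk\Phi(c) & 4&3&4&3&3\\
\rk a(c) & 3&3&2&1&2\\
\eu(U_c) & 2&1&1&1&0
\end{array}
\]
Let $T$ be the finite set of those $c$ that do not fall in the first column.
Over $\A^1\setminus T$, both $Q$ and $D_h$ are smooth and proper. By
Ehresmann's theorem for pairs, $U$ is there a locally trivial bundle. Its
fiber $F=\{xy+z^2=1\}$ has the homotopy type of $S^2$. Therefore
\[
1=\eu(U)=2-\sum_{c\in T}\bigl(2-\eu(U_c)\bigr).
\]
Every term of the sum is positive. So $T$ is a single point $c$, and $U_c$ is
either the cone of the second column or isomorphic to $\A^2$.

Suppose that $U_c\cong\A^2$, and put $U^*=U\setminus U_c$. The Thom
isomorphism gives $H_3(U,U^*)\cong H_1(U_c)=0$, so $H_2(U^*)$ injects into
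$H_2(U)=0$. On the other hand, $U^*$ is a bundle over $\C^*$ with fiber $F$.
If $\mu$ is its monodromy, the Wang sequence
\[
H_2(F)\xrightarrow{\ \mu-1\ }H_2(F)\longrightarrow H_2(U^*)
\]
is exact. Since $H_2(F)=\Z$ and $\mu=\pm1$, the first map is not surjective.
Thus $H_2(U^*)\neq0$, a contradiction. Hence $U_c$ is the cone, and the lemma
can be read off from the table.
\end{proof}

\section{Proof of Theorem \ref{thm:0}}\label{sec:main}

We first decide when $D_h$ is normal, and then prove a precise form of
Theorem \ref{thm:0}.

\begin{lem}\label{lem:normal}
Assume \eqref{eq:star}. Then $D_h$ is normal if and only if the general fiber
of $q|_{D_h}$ is smooth. If it is not normal, then over every chart the
coordinates in \eqref{eq:chart} can be chosen so that
\[
\Phi=b(x,y)+zw,\qquad\Sing D_h=\{x=y=w=0\},
\]
where $b$ is a binary quadratic form over $R$. In particular, $\Sing D_h$ is
then a section of $q$.
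\end{lem}

\begin{proof}
At a singular point of $D_h$ we have $w=a=0$ and $da=0$, and so
$d\Phi=\ell\,dw$. As $Q$ is smooth,
\begin{equation}\label{eq:ell}
\ell\text{ has no zero on }\Sing D_h.
\end{equation}
A linear form has a zero on every projective curve, so $\Sing D_h$ contains no
curve lying in a fiber. If the general fiber of $q|_{D_h}$ is smooth, it
follows that $\Sing D_h$ is finite. Then the Cartier divisor $D_h$ is normal
by Serre's criterion.

Otherwise $\det a=0$, and the Gram matrix of $a$ kills a primitive vector of
$R^3$. After a change of $x,y,z$ we have $a=b(x,y)$. Thus $D_h$ is singular
along the curve $s=\{x=y=w=0\}$, and is not normal. By \eqref{eq:ell}, the
coefficient of $z$ in $\ell$ is a unit of $R$. Taking $\ell$ as the new $z$
gives $\Phi=b(x,y)+zw$.

Now $\det b=-4\det\Phi$ has only simple zeros, so the curve
$\{b=0\}\subset V\times\P^1$ is smooth by Lemma \ref{lem:det}. Since
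$D_h\setminus s$ is an $\A^1$-bundle over this curve, $\Sing D_h=s$ over $V$.
\end{proof}

\begin{thm}\label{thm:precise}
The following conditions are equivalent.
\begin{enumerate}
\item $U$ is an affine homology $3$-cell.
\item $C\cong\P^1$, and $D_h$ is prime with $2D_h\sim_C-K_Q$. If $D_h$ is
normal, then in addition $D_f$ is a quadric cone, $h^{1,2}(Q)=0$, and
$q|_{D_h}$ has smooth fibers over $C\setminus\{\infty\}$.
\item For a suitable identification $C\setminus\{\infty\}=\A^1_t$, the pair
$(Q,D_h)$ is isomorphic over $\A^1_t$ to
$(\{\Phi=0\},\{\Phi=w=0\})$ in $\A^1_t\times\P^3$, where
\[
\Phi=\begin{cases}
b(t;x,y)+zw&\text{if $D_h$ is not normal},\\
xy+z^2-tw^2&\text{if $D_h$ is normal}.
\end{cases}
\]
\item $U\cong\A^3$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:pic}, the first sentence of (2) is equivalent to
\eqref{eq:star}.

(1)$\Rightarrow$(2): Lemma \ref{lem:pic} gives \eqref{eq:star}. Let $D_h$ be
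normal. By Lemmas \ref{lem:normal} and \ref{lem:cone}, over $\A^1$ the fibers
of $q|_{D_h}$ are smooth and $q$ has one singular fiber. Lemma \ref{lem:count}
now forces $h^{1,2}(Q)=0$ and $D_f$ to be singular.

(2)$\Rightarrow$(3): The non-normal case is Lemma \ref{lem:normal}. Let $D_h$
be normal, and use \eqref{eq:chart} over $\A^1$. Then $\det a\in R^*=\C^*$. By
Lemma \ref{lem:count}, $\det\Phi$ has exactly one zero, so it has degree one.

Let $\langle\ ,\ \rangle$ be the symmetric bilinear form on $R^4$ with
$\langle e,e\rangle=\Phi(e)$. It is unimodular on $M=\{w=0\}\cong R^3$. By
Tsen's theorem there is a primitive $e_1\in M$ with $\Phi(e_1)=0$. By
unimodularity there is $e_2\in M$ with $\langle e_1,e_2\rangle=\frac12$.
Replacing $e_2$ by $e_2-\Phi(e_2)e_1$, we may assume that $\Phi(e_2)=0$.
Unimodular submodules split off orthogonally, so
\[
M=(Re_1\oplus Re_2)\perp Re_3,\qquad R^4=M\perp Re_4.
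\]
Here $\Phi(e_3)\in\C^*$, and we rescale $e_3$ so that $\Phi(e_3)=1$. In the
dual coordinates, $M$ is still $\{w=0\}$ and $\Phi=xy+z^2-\delta w^2$ with
$\delta\in R$. The polynomial $\delta=4\det\Phi$ has degree one, and we take
it as the coordinate $t$.

(3)$\Rightarrow$(4): Setting $w=1$ exhibits $U\subset\A^4$ as the graph
$z=-b(t;x,y)$ or as the graph $t=xy+z^2$.

(4)$\Rightarrow$(1) is clear.
\end{proof}

Theorem \ref{thm:0} follows. Indeed, if the divisor $D_h$ given there contains
$D_f$, we may delete that component without changing $U$.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

(1): By Lemmas \ref{lem:pic} and \ref{lem:normal}, $s=\Sing D_h$ is a section.
Let $\mc F\subset\mc E$ be the subbundle of linear forms vanishing on $s$, and
put $P=\P(\mc F)$. The section $w$ of $\mc F$ defines a divisor $W\subset P$.

Over any chart, take the coordinates of Lemma \ref{lem:normal}. Then $x,y,w$
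is a basis of $\mc F$, and the induced map $g_1\colon Q\dra P$ is $[x:y:w]$.
Its base scheme is $s$. Since $Q\setminus D_h$ is the graph $z=-b(x,y)$ in
$\{w=1\}$, the map $g_1$ restricts to an isomorphism
\begin{equation}\label{eq:iso}
Q\setminus D_h\cong P\setminus W.
\end{equation}
By Lemma \ref{lem:graph}, $g_1$ is the elementary link with center $s$.

Near $s$ we may set $z=1$. Then $x,y$ are coordinates along the fibers of $q$,
and $g_1=[x:y:-b(x,y)]$. So the normal direction $[x:y]$ to $s$ is sent to
$[x:y:0]$, which shows that $D_{h,1}=W$. By \eqref{eq:iso},
$D_{f,1}=P_\infty$, and $g_1$ identifies $U$ with
$P\setminus(D_{h,1}\cup D_{f,1})$.

(2): Over $\A^1$, the pair $(P,D_{h,1})$ is $(\A^1\times\P^2,\{w=0\})$. So is
$(P',D_{h,2})$, by Example \ref{ex:A}. Let $g_2\colon P\dra P'$ be the
resulting identification. It takes $D_{h,1}$ to $D_{h,2}$ and preserves
$\A^3$, and Proposition \ref{prop:factor} decomposes it into links of the
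required kind. The map $g_3$ was treated in Example \ref{ex:A}. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Identify the bases of $q$ and $q'$ by means of the coordinate $t$ of
Theorem \ref{thm:precise}~(3), so that $D_f$ and $D'_f$ both lie over
$\infty$. By that theorem and Example \ref{ex:B}, the pairs $(Q,D_h)$ and
$(Q',D'_h)$ have the same equations over $\A^1_t$. Let $h_1\colon Q\dra Q'$ be
the resulting identification. It takes $D_h$ to $D'_h$ and maps $U$
isomorphically onto $Q'\setminus(D'_h\cup D'_f)$. By Proposition
\ref{prop:factor}, it is a composition of elementary links centered at rulings
in the fibers over $\infty$. The maps $h_2$ and $h_3$ were treated in
Example \ref{ex:B}. \qed

\end{document}
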